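\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}
\usepackage[margin=1.3in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{claim}{Claim}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\inte}{int}

\title[The sharp entropy threshold for knotted 3-balls]{The sharp entropy threshold for the relative Schoenflies problem in dimension four}
\author{Claude}
\date{Autonomous unpublished manuscript}

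\begin{document}

\begin{abstract}
Budney and Gabai showed that the relative Schoenflies statement is false: $\Sph^1\times B^3$ contains knotted spanning $3$-balls. We determine exactly how much entropy this knotting requires. Regard such a ball as a compactly supported deformation of a hyperplane in $\R^4$ that is disjoint from its integer translates. If the entropy is at most that of $\Sph^1\times\R^2$, then the ball is unknotted. Every isotopy class, on the other hand, has representatives whose entropy exceeds this number by arbitrarily little. The constant in the low-entropy Schoenflies theorem is therefore optimal for the relative problem. As an application, we obtain an explicit lower bound for the bi-Lipschitz distortion of exotic diffeomorphisms of $\R^3\times\Sph^1$.
\end{abstract}

\maketitle

\section{Introduction}

The entropy $\lambda$ of Colding--Minicozzi \cite{CM12} does not increase under mean curvature flow. A bound on the entropy of a hypersurface thus limits the singularities of its flow, and with them the ways in which its topology can change. Writing $\lambda_m=\lambda(\Sph^m)$, the singularity models $\Sph^3$, $\Sph^2\times\R$ and $\Sph^1\times\R^2$ in $\R^4$ have entropies
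\[
\lambda_3<\lambda_2<\lambda_1=\sqrt{2\pi/\mathrm{e}}\approx1.520 .
\]

The main target for this circle of ideas has been the smooth Schoenflies conjecture in $\R^4$. Following work of Colding--Ilmanen--Minicozzi--White \cite{CIMW} on self-shrinkers, Bernstein--Wang \cite{BW22} and Chodosh--Choi--Mantoulidis--Schulze \cite{CCMS20} proved that a closed connected hypersurface of entropy at most $\lambda_2$ is isotopic to the round sphere. Daniels-Holgate \cite{DH} constructed flows with surgery approximating flows with spherical and neck-pinch singularities. Combining these with the generic flows of \cite{CCMS21}, he showed that an embedded $3$-sphere of entropy at most $\lambda_1$ is standard. The flow theory has since advanced considerably. Bamler--Schulze--Wang \cite{BSW} resolve cylindrical singularities by Morse cobordisms, and finiteness theorems for the singular set appear in \cite{DHS,FHW}. The constant $\lambda_1$ in the Schoenflies theorem has not been raised.

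One would like to know whether $\lambda_1$ is a limitation of the method or a real topological threshold. For spheres in $\R^4$ there is no knotted example on which to test this. For the relative problem there are many: Budney--Gabai \cite{BG} constructed infinitely many knotted spanning $3$-balls in $\Sph^1\times B^3$, equivalently knotted $3$-balls in $\Sph^4$ bounded by the unknotted $2$-sphere (see also Watanabe \cite{Wat}). We show that this knotting begins exactly at $\lambda_1$.

\subsection{Overview}
Write $x=(x',x_4)\in\R^3\times\R$ and set
\[
e=(0,0,0,1),\qquad P=\{x_4=0\},\qquad N=\R^4/\Z e=\R^3\times\Sph^1 .
\]
Let $\pi:\R^4\to N$ be the projection.

\begin{defn}
A \emph{sheet} is a smooth, properly embedded hypersurface $\Sigma\subset\R^4$, diffeomorphic to $\R^3$, that agrees with $P$ outside a compact set and is disjoint from $\Sigma+ke$ for all integers $k\neq0$. Two sheets are \emph{isotopic} if a compactly supported ambient isotopy of $N$ carries the image of one to the image of the other. A sheet is \emph{unknotted} if it is isotopic to $P$, and \emph{knotted} otherwise.
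\end{defn}

Sheets are the lifts of spanning $3$-balls in $\Sph^1\times B^3$, with the boundary sent to infinity. We impose no bound on their height, so a sheet may be entangled with any number of its translates. The entropy below is that of the single hypersurface $\Sigma\subset\R^4$.

\begin{theorem}[Relative low-entropy Schoenflies]\label{thm:A}
A sheet with $\lambda(\Sigma)\leq\lambda(\Sph^1\times\R^2)$ is unknotted.
\end{theorem}

\begin{theorem}[Existence of low-entropy representatives]\label{thm:B}
For every $\eps>0$, every sheet is isotopic to a sheet of entropy less than $\lambda(\Sph^1\times\R^2)+\eps$.
\end{theorem}

Together, these compute the least entropy of every isotopy class.

\begin{corollary}[The sharp threshold]\label{cor:main}
The infimum of the entropy over any knotted isotopy class of sheets equals $\lambda(\Sph^1\times\R^2)$, and it is not attained. The sheets of entropy at most $\Lambda$ represent one isotopy class if $1\leq\Lambda\leq\lambda_1$. They represent all of the infinitely many classes if $\Lambda>\lambda_1$.
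\end{corollary}

To our knowledge, the optimality of $\lambda_1$ has not previously been established for an unknotting theorem about spheres or balls. We stress that our results do not decide the Schoenflies conjecture, and do not raise the constant of \cite{DH} for spheres in $\R^4$. They show that any argument going beyond $\lambda_1$ must use something that fails in the relative setting.

For Theorem \ref{thm:A}, we close the sheet up at a very large scale and run a generic flow. The closed hypersurfaces do meet their translates. However, their flows converge to a flow of the sheet, which avoids its translates and eventually becomes a graph. Resolving the singularities and cutting off gives a cobordism that embeds in $N\times[0,T]$. We then undo this cobordism backwards in time, as in \cite[Section 6]{DH}. The deep inputs concerning the flow are taken from \cite{CCMS21,BSW}.

The proof of Theorem \ref{thm:B} has two parts. First, a thin $k$-handle with $k\leq2$ can be attached to any hypersurface while keeping the entropy essentially below the larger of its previous value and $\lambda_{3-k}$. This follows the spirit of the handle constructions of Gromov--Lawson \cite{GL} and Lawson--Michelsohn \cite{LM}; for the behaviour of entropy under surgery, compare Mramor--Wang \cite{MW}. It rests on a sharp bound for Gaussian areas of hypersurfaces of revolution.

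A thin $3$-handle consists of two nearly parallel layers and has entropy close to $2$. The second part is therefore to show that $3$-handles are never needed, provided handles may be attached from both sides. Here we use general position arguments of the kind familiar from embedded handle theory \cite{Rourke}.

\subsection{Organisation}
Section \ref{sec:prelim} collects the results we quote and fixes our conventions for handles. Section \ref{sec:flow} produces a cobordism from the flow, and Section \ref{sec:unknot} uses it to prove Theorem \ref{thm:A}. Thin handles are constructed in Section \ref{sec:handles}, and Theorem \ref{thm:B} is proved in Section \ref{sec:exist}. Section \ref{sec:app} contains the applications. The estimate for hypersurfaces of revolution is proved in the appendix.

\section{Preliminaries}\label{sec:prelim}

\subsection{Entropy}
\begin{defn}
For an $n$-dimensional submanifold $S$ of Euclidean space, a point $y$ and a scale $\sigma>0$, let
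\[
F_{y,\sigma}(S)=(2\pi\sigma^2)^{-n/2}\int_S\exp\Big(-\frac{|x-y|^2}{2\sigma^2}\Big)\,d\mathcal H^n,
\qquad
\lambda(S)=\sup_{y,\sigma}F_{y,\sigma}(S).
\]
\end{defn}

Entropy is invariant under similarities and under taking products with $\R$. We use two elementary facts for $n=3$. If $\Phi$ is $L$-bi-Lipschitz, then $F_{\Phi(y),\sigma}(\Phi(S))\leq L^6F_{y,L\sigma}(S)$, and hence
\begin{equation}\label{eq:bilip}
\lambda(\Phi(S))\leq L^6\lambda(S).
\end{equation}
If $\mathcal H^3(S\cap B_r(x))\leq Cr^3$ for all balls, which follows from any entropy bound, then
\begin{equation}\label{eq:tail}
F_{y,\sigma}\big(S\setminus B_{K\sigma}(y)\big)\leq\omega(K).
\end{equation}
Here $\omega$ depends only on $C$, and $\omega(K)\to0$ as $K\to\infty$.

\subsection{Weak flows}
Our terminology for Brakke flows is that of \cite[Section 2]{DH}. In particular, a flow is \emph{unit-regular} if it is smooth in a space-time neighbourhood of each point of Gaussian density one. We use the following standard facts.
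\begin{itemize}
\item Unit-regular integral Brakke flows with bounded entropy subconverge to a flow of the same kind \cite{Ilm,SW}. The convergence is smooth near points of density one \cite{Brakke,White05}.
\item The support of an integral Brakke flow is a weak set flow \cite{Ilm}. The distance between two weak set flows in Euclidean space does not decrease, even when they are non-compact \cite{White24}.
\item Pseudolocality holds for these flows \cite[Theorem 1.5, Remarks 1.6]{INS}. A flow that starts as a flat disc in a ball remains a graph in a smaller ball for a definite time.
\end{itemize}

\begin{theorem}[Generic low-entropy flows \cite{CCMS21}]\label{thm:generic}
Let $M\subset\R^4$ be a closed embedded hypersurface with $\lambda(M)<\lambda_1$. Then there are arbitrarily $C^\infty$-small graphs over $M$ whose unit-regular cyclic Brakke flows have only multiplicity-one singularities modelled on $\Sph^3$ and $\Sph^2\times\R$.
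\end{theorem}

The next statement is the case $n=3$, $k_0=1$ of the main theorem of \cite{BSW}.

\begin{theorem}[Morse resolution \cite{BSW}]\label{thm:morse}
Let $\M$ be a compactly supported, unit-regular, integral Brakke flow in $\R^4\times[0,T']$, with smooth initial slice and empty final slice. Suppose all its singularities have multiplicity one and are modelled on $\Sph^3$ or $\Sph^2\times\R$. Let $\mathcal U$ be a neighbourhood of the singular set in $\R^4\times(0,T')$.

Then there is a smooth hypersurface $\X\subset\R^4\times[0,T']$ that agrees with $\spt\M$ outside $\mathcal U$, and on which $t$ is a Morse function with distinct critical values and all indices at least $3$. It may be chosen in any neighbourhood of $\spt\M$.
\end{theorem}

\subsection{Walls and handles}
We need a class of hypersurfaces that contains the sheets and is closed under surgery.

\begin{defn}
A \emph{wall} is the boundary $S=\partial\Omega$ of a smooth closed domain $\Omega\subset\R^4$ that agrees with $\{x_4\leq0\}$ outside a compact set and satisfies $\Omega\subset\inte(\Omega+e)$. We write $S\simeq S'$ if the lift of a compactly supported isotopy of $N$ carries $\Omega$ to $\Omega'$.
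\end{defn}

Walls may be disconnected. A sheet $\Sigma$ is a wall. Indeed, it separates $\R^4$, and $\Sigma+e$ is connected, disjoint from $\Sigma$, and above it near infinity. For sheets, $\simeq$ is the isotopy relation of the introduction.

\begin{defn}\label{def:disc}
A \emph{$k$-disc for $S$} is a smoothly embedded closed $k$-disc $D$ with $D\cap S=\partial D$, meeting $S$ transversally, such that one of the following holds:
\begin{enumerate}[(a)]
\item $D\subset\inte(\Omega+e)\setminus\inte\Omega$ (an \emph{outer} disc);
\item $D\subset\Omega\setminus(\Omega-e)$ (an \emph{inner} disc).
\end{enumerate}
We add a thin neighbourhood of $D$ to $\Omega$ in case (a), remove one in case (b), and round the corners. The boundary of the result is denoted $S+D$.
\end{defn}

The hypersurface $S+D$ is again a wall, and $\pi$ embeds $D$. Up to $\simeq$, the wall $S+D$ depends only on the isotopy class of $D$ among discs for $S$. A $0$-disc is a point, and attaching it creates a small sphere. Attaching a $1$-disc creates a tube.

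\begin{defn}
A \emph{Morse cobordism} is a smooth hypersurface $\X\subset\R^4\times[0,T]$ such that:
\begin{enumerate}[(i)]
\item $\X$ agrees with $P\times[0,T]$ outside a compact set;
\item $\X$ is disjoint from its translates by $ke$ for all integers $k\neq0$;
\item $t|_\X$ is a Morse function, with distinct critical values lying in $(0,T)$.
\end{enumerate}
\end{defn}

Between critical values, the slices $\pi(X_t)$ move by an ambient isotopy of $N$. At a critical point the tangent space of $\X$ is horizontal, so locally $\X$ is the graph $t=u(x)$ of a Morse function on a ball in $\R^4$. Suppose the index is $j$. By the Morse lemma, the later slice is obtained from the earlier one by attaching a thin handle along the descending $j$-disc. The earlier slice is obtained from the later one by attaching a thin handle along the ascending $(4-j)$-disc.

Finally, we record the examples that make our problem non-vacuous.

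\begin{theorem}[Budney--Gabai \cite{BG}]\label{thm:BG}
There are infinitely many isotopy classes, relative to the boundary, of properly embedded $3$-balls in $\Sph^1\times B^3$ with boundary $\{1\}\times\partial B^3$.
\end{theorem}

Such a ball may be taken to be standard near its boundary, and then it extends and lifts to a sheet. A compactly supported isotopy of $N$ can be compressed into $B^3\times\Sph^1$ by a radial diffeomorphism of $\R^3$. Hence distinct classes of balls give distinct classes of sheets.

\section{Barriers and Flattening}\label{sec:flow}

Fix a sheet $\Sigma$, and fix $R_0$ such that $\Sigma$ agrees with $P$ outside a compact subset of $B_{R_0}$. We first remove the case of equality in Theorem \ref{thm:A}.

\begin{lemma}\label{lem:strict}
If $\lambda(\Sigma)>1$, then $\Sigma$ is isotopic to a sheet of strictly smaller entropy.
\end{lemma}

\begin{proof}
The mean curvature vector $\mathbf H$ has compact support. So for small $s$, the hypersurface $\Sigma^s=\{x+s\mathbf H(x):x\in\Sigma\}$ is a sheet isotopic to $\Sigma$.

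As $(y,\sigma)$ leaves every compact subset of $\R^4\times(0,\infty)$, we have $\limsup F_{y,\sigma}(\Sigma^s)\leq1$, uniformly in $s$. For $\sigma\to0$ this follows from bounded geometry. In the remaining cases the part of $\Sigma^s$ in $B_{R_0}$ contributes $o(1)$. It therefore suffices to show that $\partial_sF_{y,\sigma}(\Sigma^s)<0$ at $s=0$, for each $(y,\sigma)$ in the compact set where $F_{y,\sigma}(\Sigma)=\lambda(\Sigma)$.

At such a point $\partial_\sigma F=0$, and Huisken's formula \cite{Hui} gives
\[
\partial_s\big|_{s=0}F_{y,\sigma}(\Sigma^s)
=-(2\pi\sigma^2)^{-3/2}\int_\Sigma\Big|\mathbf H+\frac{(x-y)^\perp}{\sigma^2}\Big|^2
\exp\Big(-\frac{|x-y|^2}{2\sigma^2}\Big)\,d\mathcal H^3 .
\]
If this vanished, $\Sigma$ would be a self-shrinker, and hence real analytic. As $\Sigma$ is connected and contains an open subset of $P$, it would equal $P$. This contradicts $\lambda(\Sigma)>1$.
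\end{proof}

\begin{lemma}[Closing up]\label{lem:close}
Let $\Lambda>\max\{\lambda(\Sigma),\lambda_3\}$. For all large $j$ there is a closed embedded hypersurface $M_j$ with $M_j\cap B_j=\Sigma\cap B_j$ and $\lambda(M_j)<\Lambda$. The $M_j$ have uniformly bounded geometry, and tubular neighbourhoods of uniform width.
\end{lemma}

\begin{proof}
Let $Q_j$ be the sphere of radius $j^2$ centred at $-j^2e$. Near the origin it is the graph of $q_j(x')=\sqrt{j^4-|x'|^2}-j^2$. On $\{|x'|\leq2j\}$ we have $|q_j|\leq4$ and $|\nabla q_j|\leq C/j$. Choose a cut-off $\chi$ equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$, and put
\[
\Phi_j(x)=x-\chi(|x'|/j)\,\chi(|x_4|/j)\,q_j(x')\,e .
\]
This map is $(1+C/j)$-bi-Lipschitz, and $\Phi_j(Q_j)$ agrees with $P$ in $B_j$. Define $M_j$ by replacing the part of $\Phi_j(Q_j)$ in $B_{R_0}$ with $\Sigma\cap B_{R_0}$. The geometric bounds are clear, as are uniform bounds on area ratios.

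Suppose $\sigma\geq\sqrt j$ or $|y|\geq j/2$. Then $F_{y,\sigma}(\Sigma\cap B_{R_0})=o(1)$ uniformly as $j\to\infty$. This is immediate when $\sigma\geq\sqrt j$, and follows from \eqref{eq:tail} otherwise. By \eqref{eq:bilip}, $F_{y,\sigma}(M_j)\leq\lambda_3+o(1)$.

In the remaining case, $B_{K\sigma}(y)\subset B_j$ for $K=\sqrt j/2$. Then \eqref{eq:tail} gives $F_{y,\sigma}(M_j)\leq\lambda(\Sigma)+o(1)$.
\end{proof}

\begin{prop}\label{prop:cob}
If $\lambda(\Sigma)<\lambda_1$, then there is a Morse cobordism with all indices at least $3$, whose initial slice is a sheet isotopic to $\Sigma$ and whose final slice is a graph over $P$.
\end{prop}

\begin{proof}
Fix $\Lambda$ with $\max\{\lambda(\Sigma),\lambda_3\}<\Lambda<\lambda_1$, and take $M_j$ from Lemma \ref{lem:close}. By Theorem \ref{thm:generic} and \eqref{eq:bilip}, we may perturb $M_j$ by less than $1/j$ in $C^j$ so that it still has entropy below $\Lambda$, and its flow $\M_j$ has only spherical and neck-pinch singularities.

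Pass to a subsequence with $\M_j\to\M$. The limit is a unit-regular integral Brakke flow starting from $\Sigma$, with entropy at most $\Lambda<2$. Bounded geometry gives $t_1>0$ such that all these flows are smooth on $[0,t_1]$ with uniform estimates. On that interval the convergence is locally smooth. By the monotonicity formula, the supports converge locally in the Hausdorff sense. Comparison with large spheres gives
\begin{equation}\label{eq:slab}
\spt\M\subset\{|x_4|\leq R_0\}.
\end{equation}

\begin{claim}\label{cl:flat}
Let $x_i\in P$ and $r_i>0$. Suppose that either $r_i\to\infty$, or $r_i=1$ and $|x_i|\to\infty$. Then the parabolic rescalings of $\M$ about $(x_i,0)$ by $r_i^{-1}$ converge to the static plane $P$ with multiplicity one. The convergence is locally smooth for $t>0$, and in the second case for $t\geq0$.
\end{claim}

\begin{proof}
Consider a subsequential limit. After passing to a further subsequence, the rescaled initial slices converge to $P$ locally in the Hausdorff sense, and they eventually equal $P$ on each compact set avoiding a certain point. Comparison with spheres shows that the limit is supported in $P\times[0,\infty)$.

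The limit is integral and has entropy below $2$, so its multiplicity is at most one. Its Gaussian density is therefore at most one everywhere. By unit-regularity, it is smooth near each point of its support with $t>0$. The support is thus open and closed in $P\times(0,\infty)$. It is non-empty, by pseudolocality applied in a ball where the initial slices equal $P$. So the limit is the static plane, and local regularity gives smooth convergence for $t>0$. In the second case, the uniform estimates on $[0,t_1]$ extend this to $t=0$.
\end{proof}

The claim and \eqref{eq:slab} give the first two of the following properties, by contradiction.
\begin{enumerate}[(a)]
\item There is $T\geq1$ such that $\M$ is a smooth entire graph over $P$ for $t\in[T/2,2T]$.
\item There is $\rho>R_0+1$ such that, over $\{|x'|\geq\rho-1\}$ and for $t\in[0,2T]$, the flow $\M$ is a smooth graph of height less than $1/8$.
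\item $\spt\M$ is disjoint from its translates by $ke$ for all integers $k\neq0$.
\end{enumerate}
For (c), observe that $\Sigma$ and $\Sigma+ke$ are disjoint, and are parallel hyperplanes outside a compact set. They lie at positive distance, so the avoidance principle applies.

Consider the compact sets
\[
Z=\{|x'|\leq\rho+1,\ |x_4|\leq R_0+1\},\qquad A=Z\cap\{|x'|\geq\rho\}.
\]
For large $j$, the flow $\M_j$ is smooth near $A\times[0,T]$, and there it is a single graph of height less than $1/4$. Near $Z\times\{T\}$ it is also a single smooth graph.

Apply Theorem \ref{thm:morse} to $\M_j$, with $T'$ beyond its extinction time and with $\mathcal U$ disjoint from these two compact sets. Call the result $\X_j$. Take $j$ large and $\X_j$ close to $\spt\M_j$. Then $\X_j\cap(Z\times[0,T])$ lies in as small a neighbourhood of $\spt\M$ as we please. By \eqref{eq:slab} it misses the top and bottom faces of $Z$. By (c) and compactness, it is disjoint from its non-trivial translates.

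Keep only this part of $\X_j$. Over $A$, multiply its graph function by a cut-off in $|x'|$ that equals $1$ near $|x'|=\rho$ and $0$ near $|x'|=\rho+1$. Then extend by $P\times[0,T]$. Over $\{|x'|\geq\rho\}$ the new hypersurface is a single graph of height less than $1/4$. So it has no critical points of $t$ there, and it does not meet its translates.

We have obtained a Morse cobordism with indices at least $3$, whose final slice is a graph. Its initial slice agrees with $\Sigma$ outside $Z$ and converges smoothly to $\Sigma$ as $j\to\infty$. For large $j$ it is therefore a sheet isotopic to $\Sigma$.
\end{proof}

\section{Unknotting}\label{sec:unknot}

\begin{prop}\label{prop:unknot}
Let $\X$ be a Morse cobordism with all indices at least $3$. If its initial slice is a sheet and its final slice is a graph over $P$, then the initial slice is unknotted.
\end{prop}

\begin{proof}
We work in $N$ and let time decrease from $T$ to $0$. Passing a critical point of index $4$ creates a small sphere. Passing one of index $3$ attaches a tube along an arc $\gamma$ that meets the slice only at its endpoints.

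A tube with both ends on one component raises the first Betti number of the slice by one. The other moves leave this number unchanged. It vanishes at both $t=T$ and $t=0$, so every tube joins two different components.

We show by backward induction that each regular slice has the following property.
\begin{itemize}
\item[$(*)$] Its non-compact component is isotopic to $\pi(P)$ by a compactly supported isotopy, and each compact component bounds a smoothly embedded $4$-ball in $N$.
\end{itemize}
This is a condition on the components separately, and the balls may contain other components. It holds at time $T$, since scaling the graph function to zero keeps the graph embedded in $N$. It is preserved by ambient isotopy and by the creation of a small sphere.

Suppose $\gamma$ joins components $S'$ and $S''$. At least one of them is compact, say $S'=\partial B'$ with $B'$ a ball.

Assume first that $\gamma$ leaves $S'$ towards the outside of $B'$. Then the connected hypersurface $S''$ is disjoint from $B'$. The union of $B'$ with the solid tube about $\gamma$ is, after rounding corners, a ball that meets $S''$ in a $3$-disc of its boundary. Pushing this disc across the ball gives a compactly supported isotopy from $S''$ to the new component. So the new component inherits $(*)$ from $S''$, and the other components have not changed.

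Otherwise $\gamma$ and $S''$ lie in $B'$. Then $S''$ is compact, and bounds a ball $B''$. The set $N\setminus\inte B'$ is connected, non-compact and disjoint from $\partial B''$, so $B''\subset\inte B'$. Since $\gamma$ ends on $S'$, it leaves $S''$ towards the outside of $B''$. The previous case now applies with the roles exchanged.

At time $0$, property $(*)$ is the assertion of the proposition.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
By Lemma \ref{lem:strict} we may assume $\lambda(\Sigma)<\lambda_1$. Apply Propositions \ref{prop:cob} and \ref{prop:unknot}.
\end{proof}

\section{Thin Handles}\label{sec:handles}

We begin with a model joining a hyperplane to a half-cylinder, at almost no cost in entropy. Let $m\in\{1,2\}$, and use coordinates $(w,z)\in\R^{m+1}\times\R$. For a curve $\Gamma$ in the half-plane $\{(r,z):r>0\}$, let
\[
\T(\Gamma)=\{(w,z):(|w|,z)\in\Gamma\}
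\]
be the hypersurface of revolution. Slicing by spheres gives
\begin{equation}\label{eq:slice}
F_{(a,b),\sigma}(\T(\Gamma))=\int_\Gamma F_{a,\sigma}(\Sph^m(r))\,
\frac{\exp(-(z-b)^2/2\sigma^2)}{\sqrt{2\pi}\,\sigma}\,ds .
\end{equation}
Lemma \ref{lem:bessel} provides $r_0=r_0(a,\sigma)$ with $F_{a,\sigma}(\Sph^m(r))\leq\lambda_m\exp(-(r-r_0)^2/2\sigma^2)$ for all $r$. Hence
\begin{equation}\label{eq:rev}
F_{(a,b),\sigma}(\T(\Gamma))\leq\lambda_m\,F_{(r_0,b),\sigma}(\Gamma).
\end{equation}

\begin{lemma}\label{lem:trumpet}
For every $\eps>0$ there are $R>1$ and a smooth profile curve $\Gamma$, monotone in both coordinates, such that $\T=\T(\Gamma)$ has the following properties:
\begin{enumerate}[(i)]
\item $\T$ agrees with $\{z=0\}$ where $|w|\geq R$;
\item $\T$ agrees with $\{|w|=1\}$ where $z\geq R$;
\item $\lambda(\T)<\lambda_m+\eps$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix a smooth non-decreasing function $\psi$, equal to $0$ on $(-\infty,1]$ and to $\pi/2$ on $[2,\infty)$. For large $L$, put $\phi(s)=\psi(L^{-1}\log s)$ for $s>0$, and $\phi(s)=0$ for $s\leq0$. Define the unit-speed curve $\Gamma(s)=(r(s),z(s))$ by
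\[
r(s)=1+\int_0^s\sin\phi,\qquad z(s)=\int_s^\infty\cos\phi .
\]
Properties (i) and (ii) hold for some $R=R(L)$. Monotonicity gives
\[
|\Gamma(s)-\Gamma(s')|\geq|s-s'|/\sqrt2 .
\]

The curve turns slowly. On an interval of length $\ell$ contained in $[c,\infty)$, where $c>0$, the angle $\phi$ varies by at most $CL^{-1}\log(1+\ell/c)$. Since $\phi=0$ on $(-\infty,1]$, it varies by at most $CL^{-1}\log(1+\ell)$ on an arbitrary interval of length $\ell$.

Fix a small $\eta>0$ and a large $K$. Given a centre and a scale $\sigma$, define
\[
J=\R\quad\text{if }\sigma\leq1/\eta,\qquad J=[\eta\sigma,\infty)\quad\text{if }\sigma>1/\eta .
\]
In both cases, on any subinterval of $J$ of length $2K\sigma$, the angle varies by at most
\[
\vartheta=CL^{-1}\log(1+2K/\eta).
\]

Let $p$ be any point of the plane, and let $s_*\in J$ minimise $|\Gamma(s)-p|$. Then for $s\in J$,
\[
|\Gamma(s)-p|\geq\tfrac12|\Gamma(s)-\Gamma(s_*)|\geq|s-s_*|/\sqrt8 .
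\]
So the part of $J$ with $|s-s_*|\geq K\sigma$ contributes at most $\omega'(K)=\int_{|u|\geq K}\exp(-u^2/16)\,du$ to $F_{p,\sigma}(\Gamma|_J)$. The rest projects to a line with speed at least $\cos\vartheta$, and contributes at most $1/\cos\vartheta$. By \eqref{eq:rev}, the portion of $\T$ generated by $\Gamma|_J$ has Gaussian area at most $\lambda_m(1/\cos\vartheta+\omega'(K))$.

It remains to treat $s\leq\eta\sigma$ when $\sigma>1/\eta$. There $r\leq1+\eta\sigma\leq2\eta\sigma$, so $F_{a,\sigma}(\Sph^m(r))\leq C\eta$. The other factor in \eqref{eq:slice} integrates to at most $1$ over $s\leq0$, and to at most $\eta$ over $[0,\eta\sigma]$. Altogether,
\[
\lambda(\T)\leq\lambda_m\big(1/\cos\vartheta+\omega'(K)\big)+C\eta .
\]
Choose $\eta$ small, then $K$ large, and finally $L$ large.
\end{proof}

\begin{prop}[Handle attachment]\label{prop:handle}
Let $D$ be a $k$-disc for a wall $S$, with $k\leq2$. For every $\eps>0$ there is a wall $S'\simeq S+D$ with
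\[
\lambda(S')\leq\max\{\lambda(S),\lambda_{3-k}\}+\eps .
\]
\end{prop}

\begin{proof}
Put $m=3-k$. We construct walls $S_\delta\simeq S+D$ for small $\delta>0$. If $k=0$, add to $S$ the round sphere of radius $\delta$ about the point $D$.

Suppose $k\in\{1,2\}$, and take $\T$ from Lemma \ref{lem:trumpet} with $\lambda(\T)<\lambda_m+\eps/2$. Isotope $D$ so that it meets $S$ orthogonally, and extend it slightly beyond its boundary. Choose an orthonormal frame $\nu_0,\dots,\nu_m$ of its normal bundle, and let
\[
\Psi_0(p,w)=p+\sum_iw_i\nu_i(p).
\]
Near $\partial D$ write $p=(q,z)$, where $q\in\partial D$ and $z$ is the signed intrinsic distance to $\partial D$, positive in $D$.

Along $\partial D$ the $\nu_i$ are tangent to $S$. Hence, near $D\times\{0\}$, the set $\Psi_0^{-1}(S)$ is a graph $z=g(q,w)$ with $g=O(|w|^2)$. Precompose $\Psi_0$ with
\[
(q,z,w)\mapsto(q,\,z+\zeta(z)g(q,w),\,w),
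\]
where $\zeta$ is a cut-off equal to $1$ near $0$. This gives coordinates $\Psi$ near $D$ in which $S=\{z=0\}$. The differential of $\Psi$ is still an isometry along $D\times\{0\}$.

In these coordinates, replace $S$ by $\{(q,z,w):(w,z)\in\delta\T\}$ near $\partial D$, and continue by $\{|w|=\delta\}$ over the rest of $D$. The result $S_\delta$ is smooth and agrees with $S$ outside an $O(\delta)$-neighbourhood of $D$. As the profile of $\T$ is monotone, $S_\delta$ is a rounding of the boundary of a thin handle. Thus $S_\delta\simeq S+D$.

We now estimate the entropy, for all $k\leq2$. The new part $A_\delta=S_\delta\setminus S$ satisfies
\[
\mathcal H^3(A_\delta\cap B_r(x))\leq C\min\{r^3,\delta^mr^k\}
\]
for all balls, with $C$ independent of $\delta$. Consequently \eqref{eq:tail} holds uniformly for $S_\delta$, and $F_{y,\sigma}(A_\delta)\leq C(\delta/\sigma)^m$. Fix a large $K$. There are three cases.
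\begin{enumerate}[(1)]
\item If $\sigma\geq K\delta$, then $F_{y,\sigma}(S_\delta)\leq\lambda(S)+CK^{-m}$.
\item If $B_{K\sigma}(y)$ misses $A_\delta$, then $F_{y,\sigma}(S_\delta)\leq\lambda(S)+\omega(K)$.
\item Otherwise $B_{K\sigma}(y)$ has radius at most $K^2\delta$ and lies within distance $O(\delta)$ of $D$.
\end{enumerate}
In case (3) with $k\geq1$, combine $\Psi^{-1}$ with a local chart of $D$. This gives a $(1+o(1))$-bi-Lipschitz map of the ball, as $\delta\to0$, that carries $S_\delta$ into $\R^{k-1}\times\delta\T$. Near interior points of $D$ we use here that $\T$ contains a half-infinite cylinder. The estimate preceding \eqref{eq:bilip} then gives
\[
F_{y,\sigma}(S_\delta)\leq(1+o(1))\lambda(\T)+\omega(K).
\]
If $k=0$, the ball meets only the small sphere, and the same holds with $\lambda_3$ in place of $\lambda(\T)$.

Choose $K$ large and then $\delta$ small.
\end{proof}

\section{Existence of Low-Entropy Representatives}\label{sec:exist}

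We show that every sheet can be built from $P$ using only the handles of Proposition \ref{prop:handle}. Call a wall \emph{constructible} if it is obtained from $P$ by finitely many isotopies and attachments of discs of dimension at most $2$.

We write $S\xrightarrow{r}S'$ if $S'$ is obtained from $S$ by isotopies and $r$ attachments of discs of dimension at most $1$. We omit $r$ when its value does not matter.

\begin{lemma}\label{lem:zigzag}
For every sheet $\Sigma$ there are walls $P=S_0,S_1,\dots,S_\ell\simeq\Sigma$ such that, for each $i$, one of the following holds:
\begin{enumerate}[(a)]
\item $S_{i+1}\simeq S_i+D$ with $\dim D\leq2$;
\item $S_i\simeq S_{i+1}+E$ with $\dim E\leq1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\Sigma=\partial\Omega$ and $W=(\Omega+e)\setminus\inte\Omega$. Choose a smooth function $W\to[0,1]$ that equals $0$ exactly on $\Sigma$, equals $1$ exactly on $\Sigma+e$, and equals $x_4$ for large $|x'|$. Using matching collars at the two boundary components, we may arrange that it extends to a smooth $f_1:\R^4\to\R$ with regular value $0$ and
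\[
f_1(x+e)=f_1(x)+1 .
\]

Let $f_t=(1-t)x_4+tf_1$. Perturb this family by a small periodic function, compactly supported in $N\times(0,1)$. By transversality, we can arrange that $\X=\{(x,t):f_t(x)=0\}$ is smooth, and that $t|_\X$ is Morse with distinct critical values.

The translate of $\X$ by $ke$ is $\{f_t=k\}$, and $f_t-x_4$ is bounded. So $\X$ is a Morse cobordism. Its regular slices are walls, with $\Omega_t=\{f_t\leq0\}$. Near a critical point we have $|f_t|<1$, so the descending and ascending discs are discs in the sense of Definition \ref{def:disc}. A critical point of index at most $2$ gives a step of type (a). One of index $3$ or $4$ gives a step of type (b).
\end{proof}

The next lemma allows us to postpone all steps of type (b).

\begin{lemma}[Exchange]\label{lem:exchange}
Suppose $S\xrightarrow{r}S'$, and let $D$ be a disc for $S$ of dimension at most $2$. Then there is a disc $D'$ for $S'$, of the same dimension, with $S+D\xrightarrow{r}S'+D'$.
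\end{lemma}

\begin{proof}
Discs can be transported by isotopies. By induction, it therefore suffices to treat $S'=S+E$ with $\dim E\leq1$.

The sets $\pi(\partial D)$ and $\pi(\partial E)$ have dimensions at most $1$ and $0$ in the $3$-manifold $\pi(S)$. The sets $\pi(D)$ and $\pi(E)$ have dimensions at most $2$ and $1$ in the $4$-manifold $N$. By general position, a small isotopy of $D$ through discs for $S$ makes $\pi(D)$ and $\pi(E)$ disjoint.

Take the two handles thin enough that their images in $N$ are disjoint. Then $D$ is a disc for $S+E$, and $E$ is a disc for $S+D$. Moreover $(S+D)+E=(S+E)+D$.
\end{proof}

A postponed handle must eventually be removed. We do this by attaching a further handle, and here the topology of the sheet enters.

\begin{lemma}[Cancellation]\label{lem:cancel}
Let $E$ be a disc of dimension at most $1$ for a sheet $\Sigma$. Then there is a disc $D$ for $\Sigma+E$, of dimension $\dim E+1$, with $(\Sigma+E)+D\simeq\Sigma$.
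\end{lemma}

\begin{proof}
We treat an outer disc, the inner case being symmetric. Let $W$ be the region between $\Sigma$ and $\Sigma+e$. Its two boundary components are connected, and are joined in $W$ near infinity. So $W$ is connected.

Cutting $\R^4$ along the simply connected hypersurfaces $\Sigma$ and $\Sigma+e$, van Kampen's theorem exhibits $\pi_1(W)$ as a free factor of $\pi_1(\R^4)$. So $W$ is simply connected.

If $E$ is a point, move it into a collar chart of $\Sigma$. Let $D$ be a short segment from the new sphere to $\Sigma$.

If $E$ is an arc, it is homotopic, with its ends moving in $\Sigma$, to a small semicircle in a collar chart. Homotopic arcs in a $4$-manifold are isotopic, so we may assume that $E$ is this semicircle. Let $D$ be the part of the half-disc under $E$ that lies outside the tube.

In both cases the two handles form a standard cancelling pair inside the chart.
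\end{proof}

\begin{prop}\label{prop:construct}
Every sheet is constructible.
\end{prop}

\begin{proof}
Take the walls $S_i$ of Lemma \ref{lem:zigzag}. We find constructible walls $S_i'$ with $S_i\to S_i'$, starting from $S_0'=P$.

At a step of type (b) we have $S_{i+1}\to S_i\to S_i'$, so we put $S_{i+1}'=S_i'$. At a step of type (a), Lemma \ref{lem:exchange} gives a disc $D'$ of dimension at most $2$ with
\[
S_{i+1}\simeq S_i+D\to S_i'+D' .
\]
We put $S_{i+1}'=S_i'+D'$, which is constructible.

Thus $\Sigma\xrightarrow{r}S'$ for some constructible wall $S'$. Choose such an $S'$ with $r$ minimal, and suppose $r\geq1$. Then $\Sigma+E\xrightarrow{r-1}S'$ for some disc $E$ of dimension at most $1$. Let $D$ be the cancelling disc from Lemma \ref{lem:cancel}. Lemma \ref{lem:exchange} gives
\[
\Sigma\simeq(\Sigma+E)+D\xrightarrow{r-1}S'+D',
\]
with $\dim D'\leq2$. The wall $S'+D'$ is constructible, which contradicts minimality. Hence $r=0$, and $\Sigma\simeq S'$.
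\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
By Proposition \ref{prop:construct}, there are walls $P=V_0,\dots,V_\ell\simeq\Sigma$ with $V_{i+1}\simeq V_i+D_i$ and $\dim D_i\leq2$. We construct walls $V_i'\simeq V_i$ with
\[
\lambda(V_i')\leq\lambda_1+\frac{i\,\eps}{\ell+1},
\]
starting from $V_0'=P$. Given $V_i'$, transport $D_i$ by an isotopy from $V_i$ to $V_i'$, and apply Proposition \ref{prop:handle} to the transported disc. Since $\lambda_3<\lambda_2<\lambda_1$, this gives $V_{i+1}'$. The wall $V_\ell'$ is the required sheet.
\end{proof}

\begin{remark}
We never need to control the entropy along an isotopy. The isotopies are applied only to the discs, and Proposition \ref{prop:handle} holds however complicated a disc may be.
\end{remark}

\section{Applications}\label{sec:app}

\begin{proof}[Proof of Corollary \ref{cor:main}]
By Theorem \ref{thm:A}, every knotted sheet has entropy strictly greater than $\lambda_1$. By Theorem \ref{thm:B}, the infimum over its isotopy class is at most $\lambda_1$. The remaining assertions follow from $\lambda(P)=1$ and Theorem \ref{thm:BG}.
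\end{proof}

Let $\varphi$ be a compactly supported diffeomorphism of $N$. Write $\tilde\varphi$ for the lift that is the identity for large $|x'|$, so that $\tilde\varphi(P)$ is a sheet. Call $\varphi$ \emph{local} if it is isotopic, with compact support, to a diffeomorphism supported in a $4$-ball. The barbell diffeomorphisms of \cite{BG} include infinitely many isotopy classes that are not local.

\begin{corollary}[Distortion of exotic diffeomorphisms]
If $\lambda(\tilde\varphi(P))\leq\lambda_1$, then $\varphi$ is local. In particular, every non-local $\varphi$ satisfies
\[
\sup_N\max\{\|d\varphi\|,\|d\varphi^{-1}\|\}>(2\pi/\mathrm e)^{1/12}>1.07 ,
\]
however large its support.
\end{corollary}

\begin{proof}
By Theorem \ref{thm:A}, we may isotope $\varphi$ so that it preserves $\pi(P)$. Its restriction is then a compactly supported diffeomorphism of $\R^3$. By Cerf's theorem \cite{Cerf}, this is isotopic to the identity with compact support. Isotopy extension and the uniqueness of tubular neighbourhoods let us make $\varphi$ the identity near $\pi(P)$. Its support is now a compact subset of $\R^3\times(0,1)$, and so lies in a ball.

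If the supremum in the statement is $L$, then $\tilde\varphi$ is $L$-bi-Lipschitz. By \eqref{eq:bilip}, $\lambda(\tilde\varphi(P))\leq L^6$. For non-local $\varphi$ we conclude that $L^6>\lambda_1=(2\pi/\mathrm e)^{1/2}$.
\end{proof}

\appendix
\section{Gaussian Areas of Concentric Spheres}

\begin{lemma}\label{lem:bessel}
Let $m\in\{1,2\}$, $a\in\R^{m+1}$ and $\sigma>0$. Let $\Sph^m(r)$ be the sphere of radius $r$ about the origin. Then there is $r_0>0$ such that
\[
F_{a,\sigma}(\Sph^m(r))\leq\lambda_m\exp\Big(-\frac{(r-r_0)^2}{2\sigma^2}\Big)\qquad\text{for all }r>0 .
\]
\end{lemma}

\begin{proof}
By scaling, assume $\sigma=1$. Put $I(\kappa)=\int_{\Sph^m}\exp(\kappa\theta_1)\,d\theta$. Then
\[
G(r):=F_{a,1}(\Sph^m(r))=(2\pi)^{-m/2}\,r^m\exp\Big(-\frac{r^2+|a|^2}{2}\Big)\,I(r|a|).
\]
Define
\[
Y=\kappa(\log I)',\qquad V=\kappa^2(\log I)''.
\]
Both vanish at $\kappa=0$. Both are positive for $\kappa>0$, since $(\log I)''$ is the variance of $\theta_1$ for the weight $\exp(\kappa\theta_1)$, and $(\log I)'(0)=0$. We have
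\[
(\log G)''(r)=-1+\frac{V(r|a|)-m}{r^2}.
\]
We claim that $V<m$.

The function $I$ solves $I''+\frac m\kappa I'=I$, which gives $V=\kappa^2-mY-Y^2$. Differentiating,
\[
\kappa Y'=Y+V,\qquad \kappa V'=mY+(2-m-2Y)V .
\]
Suppose there is a first $\kappa>0$ with $V=m$. At this point
\[
0\leq\kappa V'=m(2-m-Y).
\]
For $m=2$ this contradicts $Y>0$. For $m=1$ the equations give $\kappa(Y-V)'=2YV>0$, so $Y>V$ for all $\kappa>0$. At the point in question $Y>1$, which is again a contradiction.

Hence $(\log G)''\leq-1$. The function $G$ tends to zero as $r\to0$ and as $r\to\infty$, so it has a maximum at some $r_0>0$. Therefore
\[
G(r)\leq G(r_0)\exp(-(r-r_0)^2/2),
\]
and $G(r_0)\leq\lambda_m$ by the definition of entropy.
\end{proof}

\end{document}
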